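\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}{Question}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\conj}{\overline}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\vol}{vol}

\title{Prescribing cusp and $b_1$ growth for ball quotients of every dimension}
\author{Claude}
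\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$, every commensurability class of noncompact arithmetic quotients of $\bbB^n$ contains towers of manifolds with first betti number zero in which the number of cusps grows at any prescribed rate, from constant to linear in the volume. We also construct towers in which $b_1$ and the number of cusps grow like $\vol^a$ and $\vol^b$, for all $(a,b)$ in an explicit triangle. For large lattices, which exist when $n=2,3$, all pairs $0\le a\le b\le1$ occur.
\end{abstract}

\section{Introduction}

Let $M=\bbB^n/\Gam$, $n\ge2$, be a smooth noncompact ball quotient of finite volume, with first betti number $b_1(M)$ and $\calE(M)$ cusps. A \emph{tower} is an infinite sequence of connected finite coverings $M_{j+1}\to M_j$ of degree greater than one. We write $x_j\asymp y_j$ if $x_j/y_j$ is bounded above and below by positive constants.

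Stover \cite[Thm.~1]{St} constructed four families of arithmetic quotients of $\bbB^2$ with volume tending to infinity. In $\{A_j\}$, $b_1$ is bounded and $\calE$ is not. In $\{B_j\}$ both are bounded, in $\{C_j\}$ both are linear in the volume, and in $\{D_j\}$ they grow like different fractional powers of it. These examples cover particular quotients due to Hirzebruch and Deligne--Mostow. Stover also asked for towers with $b_1=0$ and arbitrarily many cusps, and for neat examples.

In any tower, $\calE$ is nondecreasing and $\calE/\vol$ is nonincreasing. We therefore call $\kappa:\bbR_{>0}\to\bbR_{>0}$ \emph{admissible} if $\kappa(x)$ is nondecreasing and $\kappa(x)/x$ is nonincreasing. Our first result says that there is no other restriction on the growth rate of $\calE$, even if one fixes the dimension and the commensurability class and requires $b_1$ to vanish.

\begin{thm}\label{thm:Zero}
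Let $n\ge2$. Every commensurability class of nonuniform arithmetic lattices in $\PU(n,1)$ contains a neat lattice whose quotient $M_0$ has the following property. For every admissible $\kappa$ there is a tower $\{M_j\}$ over $M_0$, with all $M_{j+1}\to M_j$ of the same prime degree, such that
\[
b_1(M_j)=0\quad\text{and}\quad\calE(M_j)\asymp\kappa(\vol(M_j)).
\]
In particular, there are towers $\{A_j\}$ and $\{B_j\}$ over $M_0$ with:
\begin{enumerate}
\item $b_1(A_j)=0$ and $\calE(A_j)\asymp\vol(A_j)$;
\item $b_1(B_j)=0$ and $\calE(B_j)$ independent of $j$.
\end{enumerate}
\end{thm}

Question 1 of \cite{St} asks which pairs $(b_1,\calE)$ occur, and singles out the pairs $(0,\beta)$. The same construction realizes a set of $\beta$ of positive density.

\begin{cor}\label{cor:Progression}
For each commensurability class as above, there is an infinite arithmetic progression of integers $\beta$ such that the class contains infinitely many neat lattices with $b_1=0$ and exactly $\beta$ cusps.
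\end{cor}

Next we let $b_1$ grow. A tower has \emph{exponents} $(a,b)$ if $b_1(M_j)\asymp\vol(M_j)^a$ and $\calE(M_j)\asymp\vol(M_j)^b$. A group is \emph{large} if a subgroup of finite index maps onto a nonabelian free group.

\begin{thm}\label{thm:Joint}
Let $M$ be any smooth noncompact arithmetic quotient of $\bbB^n$, $n\ge2$. There is a tower of coverings of $M$ with exponents $(a,b)$ in each of the following cases:
\begin{enumerate}
\item $\pi_1(M)$ is large and $0\le a\le b\le1$;
\item $(a,b)$ lies in the closed triangle with vertices
\[
(0,0),\qquad(0,1),\qquad\Big(\frac{n+1}{n^2+2n},\,\frac{n^2+1}{n^2+2n}\Big).
\]
\end{enumerate}
\end{thm}

Stover's four families have exponents $(0,1)$, $(0,0)$, $(1,1)$ and $(\frac38,\frac58)$. Part (1) applies for $n=2,3$ to the Deligne--Mostow lattices with weights $\frac16(2,2,3,4,1)$ and $\frac16(2,2,3,3,1,1)$; see \cite[\S5]{St} and \cite{DerF}. Its towers consist of abelian coverings of a fixed manifold, and for such towers the range of exponents is optimal (Proposition~\ref{prop:Abelian}). Part (2) gives towers of type $\{D_j\}$ in every dimension. We do not obtain linear growth of $b_1$ for $n\ge4$ without the largeness hypothesis.

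The closest work since \cite{St} concerns surfaces. Di Cerbo and Stover found two-cusped examples of every volume \cite{DCS1} and, by computer, a smooth toroidal compactification with $b_1=0$ \cite[Appendix]{DCS2}. There are one-cusped towers by Deraux \cite{DerS} and Deraux--Stover \cite{DS}. Evra, Feigon, Maurischat and Parzanchevski \cite{EFMP} deduced from Rogawski's classification that $b_1=0$ for a family of congruence Picard modular surfaces, and our Proposition~\ref{prop:Vanish} is a result of the same kind. Hill \cite{Hill} used that classification to find classes in $H^1$ that vanish at all cusps. We need classes that vanish at none, and we obtain them from the theta series of Kazhdan \cite{Kaz} and Shimura \cite{Shi}. The exponent $\frac{n+1}{n^2+2n}$ is that of Marshall \cite{Mar} and Marshall--Shin \cite{MS}. Counting theta lifts in congruence towers goes back to Cossutta and Marshall \cite{CM}. Controlling $b_1$ in abelian coverings through a finitely generated kernel is Stover's idea.

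The paper is organized as follows. After preliminaries in \S\ref{sec:Prelims}, we give in \S\ref{sec:Vanish} a condition at one prime that forces a congruence lattice $\Gam$ to have $b_1=0$. In \S\ref{sec:Theta} we show that an index two subgroup can nevertheless have cohomology at every cusp. This yields dihedral quotients of $\Gam$, from which we prove Theorem~\ref{thm:Zero} in \S\ref{sec:Zero}. Theorem~\ref{thm:Joint} is proved in \S\ref{sec:Joint}, and \S\ref{sec:Qns} lists open questions.

\section{Preliminaries}\label{sec:Prelims}

\subsection{Arithmetic lattices}

Let $F=\bbQ(\delta)$, where $\delta^2$ is a negative squarefree integer, and let $\calO$ be its ring of integers. Let $(V,h)$ be a hermitian space over $F$ of signature $(n,1)$ and put $G=\SU(V)$. For a compact open subgroup $K\subset G(\bbA_f)$, set $\Gam_K=G(\bbQ)\cap K$. Up to conjugacy, every nonuniform arithmetic lattice in $\PU(n,1)$ is commensurable with the image of such a group. We fix $F$ and $V$ throughout.

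A subgroup of $G(\bbQ)$ is \emph{neat} if the eigenvalues of each element generate a torsion-free group. Principal congruence subgroups of level at least $3$ are neat. We identify a neat group with its isomorphic image in $\PU(n,1)$, and write $b_1(\Lam)$ and $\calE(\Lam)$ for the invariants of $\bbB^n/\Lam$. A subscript $p$ denotes the component at the prime $p$, and a superscript $p$ the component at all other finite primes.

\subsection{Cusps and compactifications}\label{ssec:Cusps}

Let $\Lam\subset G(\bbQ)$ be neat and arithmetic, and let $M=\bbB^n/\Lam$. The cusps of $M$ are the $\Lam$-orbits of isotropic lines $\xi\subset V$. The unipotent radical $N_\xi$ of the stabilizer of $\xi$ is a Heisenberg group of dimension $2n-1$, with center $Z_\xi$. By neatness, the stabilizer of $\xi$ in $\Lam$ is the lattice $P_\xi=\Lam\cap N_\xi$ in $N_\xi(\bbR)$. If $\Lam'$ is normal of finite index in $\Lam$, the number of cusps of $\Lam'$ above $\xi$ is the index of the image of $P_\xi$ in $\Lam/\Lam'$.

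The restriction to $P_\xi$ of a homomorphism $\phi:\Lam\to\bbC$ extends uniquely to an $\bbR$-linear map
\[
\phi_\xi:N_\xi(\bbR)/Z_\xi(\bbR)\to\bbC.
\]
This map does not change when we pass to a finite index subgroup of $\Lam$.

The toroidal compactification $\conj M$ is smooth and projective, and is obtained by adding one abelian variety for each cusp \cite{AMRT}. Its fundamental group is the quotient of $\Lam$ by the subgroup generated by all the $\Lam\cap Z_\xi$. Hence $b_1(\conj M)=b_1(M)$. Holomorphic $1$-forms on $M$ extend to $\conj M$ (see \cite[\S1]{MR} or \cite[\S2.1]{DR}). They are therefore closed, and form a space of dimension $b_1(M)/2$.

\begin{lem}\label{lem:Constant}
Let $\eta$ be a $\Lam$-invariant holomorphic $1$-form on $\bbB^n$ with period homomorphism $\phi$. If $\phi_\xi=0$, then $\int_{P_\xi\backslash N_\xi(\bbR)}g^*\eta\,dg=0$.
\end{lem}

\begin{proof}
A primitive of $\eta$ is $P_\xi$-invariant. Its average is holomorphic and constant on the orbits of $N_\xi(\bbR)$. These are real hypersurfaces, so the average is constant.
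\end{proof}

We use two theorems of Delzant about a compact K\"ahler manifold $X$. A \emph{fibration} will mean a surjective holomorphic orbifold map, with connected fibers, onto a closed hyperbolic $2$-orbifold.

\begin{thm}[Delzant]\label{thm:Delzant}
\begin{enumerate}
\item Let $\rho:\pi_1(X)\to\bbZ^k$ be a homomorphism. If no nonzero class in $\rho^*H^1(\bbZ^k,\bbR)$ is pulled back by a fibration, then $\ker\rho$ is finitely generated \cite[Thm.~1.1]{Del1}, \cite[Thm.~B1]{BNS}.
\item Up to equivalence, $X$ has finitely many fibrations. All but finitely many characters $\chi$ with $H^1(X,\bbC_\chi)\ne0$ factor through the orbifold fundamental group of the base of one of them \cite{Del2}.
\end{enumerate}
\end{thm}

By Liouville's theorem, a fibration of $\conj M$ lifts to a constant map on the universal cover of each boundary component. It therefore sends every $P_\xi$ to a finite group.

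\section{Lattices with $b_1=0$}\label{sec:Vanish}

Fix an odd prime $p$ inert in $F$. Hermitian spaces over $F_p$ are classified by their dimension and the parity of the valuation of their determinant. So $V_p$ has a basis $u_1,\dots,u_{n+1}$ with Gram matrix
\[
\mathrm{diag}(p,1,\dots,1,s),\qquad s\in\{1,p\}.
\]
When $n=2$ we arrange that $s=1$, replacing $h$ by $ph$ if necessary. Let $L$ be the $\calO_p$-span of this basis and $L^\vee$ its dual. The form $ph$ makes $D=L^\vee/L$ a hermitian space over $\bbF_{p^2}$. It is the orthogonal sum of the line $D_1$ spanned by $p^{-1}u_1$ and the subspace $D_2$ spanned by $s^{-1}u_{n+1}$, which is zero if $s=1$. Define the compact open subgroup
\[
K_p=\{g\in G(\bbQ_p)\ :\ gL=L\text{ and }g\text{ is the identity on }D_2\}.
\]
Let $W_p$ be the span of $u_1,u_2,u_3$. Then $K_p$ contains $J=\SU(L\cap W_p)$, the special unitary group of a lattice with Gram matrix $\mathrm{diag}(p,1,1)$.

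\begin{prop}\label{prop:Vanish}
If $K\supset K_p$ and $\Gam_K$ is neat, then $b_1(\Gam_K)=0$.
\end{prop}

We need the following part of Rogawski's classification \cite[\S\S12.2, 13.1, Thm.~13.3.6, Prop.~15.2.1]{Rog}; see also \cite[\S3]{Mar}.

\begin{thm}[Rogawski]\label{thm:Rogawski}
Let $n=2$, and let $\pi$ be a discrete automorphic representation of $\U(V)$ with $H^1(\mathfrak g,K_\infty;\pi_\infty)\neq0$. Then $\pi_p$ is either supercuspidal or the nontempered constituent of the representation induced, without normalization, from a character
\[
\mathrm{diag}(\alpha,\beta,\conj\alpha^{-1})\mapsto\lambda(\alpha)\,|\alpha\conj\alpha|_p^{3/2}\,\nu(\beta)
\]
of the upper triangular Borel subgroup. Here $\lambda$ and $\nu$ are unitary, and $\lambda$ restricts on $\bbQ_p^\times$ to the quadratic character of $F_p/\bbQ_p$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:Vanish}]
First let $n=2$. Let $\widetilde K$ be the product of $K$ with a sufficiently deep principal congruence subgroup of $\U(V)(\bbA_f)$ normalized by $K$. Since $\calO^\times$ is finite, $\U(V)(\bbQ)\cap\widetilde K=\Gam_K$. Thus $\bbB^2/\Gam_K$ is a component of the adelic quotient of $\U(V)$ of level $\widetilde K$. The first cohomology of that quotient is computed by the discrete spectrum \cite[\S2.1]{DR}. It therefore suffices to show that $\pi_p^J=0$ for $\pi$ as in Theorem~\ref{thm:Rogawski}.

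Suppose that $v\in\pi_p^J$ is a unit vector. In the Bruhat--Tits tree of $G(\bbQ_p)$, the group $J$ is the stabilizer of a special vertex $o$ of valence $p+1$, whose neighbors are hyperspecial of valence $p^3+1$ \cite{Tits}. In particular $J$ contains an Iwahori subgroup. Hence $\pi_p$ has a nonzero Jacquet module \cite{Bor} and is not supercuspidal.

By the Iwasawa decomposition, the $J$-fixed vectors of the induced representation form a line. Regard a generator as a function on the orbit of $o$. Since $\lambda(p)=-1$, this function is multiplied by $-p^{-3}$ whenever we move two steps away from the end fixed by the Borel subgroup. Its sum over the neighbors of any hyperspecial vertex is therefore zero.

This relation passes to the subquotient $\pi_p$, so it holds for the function $go\mapsto(\pi_p(g)v,v)$. That function is constant on spheres about $o$, on which $J$ is transitive. It thus equals $(-p^{-3})^m$ on the sphere of radius $2m$, which has $(p+1)p^{4m-1}$ points for $m\ge1$. So the matrix coefficient is square integrable on $G(\bbQ_p)$. It is also square integrable on $\U(V_p)=G(\bbQ_p)\U(L)$, because $\U(L)$ preserves the line $\bbC v$. Then $\pi_p$ is in the discrete series, contradicting the fact that it is nontempered.

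Now let $n\ge3$, and let $\eta$ be a $\Gam_K$-invariant holomorphic $1$-form. The Lie algebra of $G(\bbQ_p)$ surjects onto $\mathrm{Hom}(W_p,W_p^\perp)$, so the $K_p$-orbit of $W_p$ is open in the Grassmannian. Consider the subspaces $W\subset V$ of signature $(2,1)$ whose completion at $p$ lies in this orbit. By weak approximation, the corresponding copies of $\bbB^2$ are dense among all complex totally geodesic $2$-balls in $\bbB^n$. The case $n=2$ applies to each $\Gam_K\cap\SU(W)$, so $\eta$ pulls back to zero on each of these copies. By continuity it does so on every such $2$-ball, and $\eta=0$.
\end{proof}

\section{Theta series}\label{sec:Theta}

\subsection{The Weil representation}

We recall the standard facts that we need. See \cite{Weil,MVW} for the models, \cite{Kud} for the splitting over $G$, and \cite{Kaz} and \cite[Ch.~VIII]{BW} for the real place.

Give $V$ the symplectic form $\langle x,y\rangle=\mathrm{Tr}_{F/\bbQ}(\delta h(x,y))$. Let $\bfe$ be one of the two characters of $\bbA/\bbQ$ with conductor $\bbZ_q$ at every prime $q$. The adelic Heisenberg group acts on a Schwartz space $\calS=\calS_\infty\otimes\calS_f$, where $\calS_f=\bigotimes'\calS_q$, by operators satisfying
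\[
\tau(x)\tau(y)=\bfe(\tfrac12\langle x,y\rangle)\,\tau(x+y).
\]
There is a smooth representation $\omega$ of $G(\bbA)$ on $\calS$ with $\omega(g)\tau(x)\omega(g)^{-1}=\tau(gx)$, and the theta functional $\Theta:\calS\to\bbC$ is $G(\bbQ)$-invariant.

Let $e,e'\in V$ be isotropic with $h(e,e')=1$, let $\xi=Fe$, and let $V^0$ be the orthogonal complement of $Fe+Fe'$. Write $\calS^0,\tau^0,\Theta^0$ for the objects attached to $V^0$. We may take $\calS^0$ to be the Schwartz space of $\bbA^{n-1}$ and $\Theta^0$ to be summation over $\bbQ^{n-1}$. The \emph{mixed model} at $\xi$ realizes $\calS$, place by place, as the space of Schwartz functions $\Phi:\bbA_F\to\calS^0$. In this model $\tau(ye)$ is multiplication by the character $x\mapsto\bfe(\langle xe',ye\rangle)$ and $\tau(ye')$ is translation by $y$. In suitable coordinates $(v,t)\in V^0\times\bbQ$ on $N_\xi$, we have
\[
(\omega(v,t)\Phi)(x)=\bfe(tx\conj x)\,\tau^0(xv)\Phi(x),\qquad\Theta(\Phi)=\sum_{x\in F}\Theta^0(\Phi(x)).
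\]

In the Fock model of $\calS_\infty$ at a point $z\in\bbB^n$, consider the linear polynomials in the $n$ variables belonging to $z^\perp$. For one of the two choices of $\bfe$, which we now fix, they form a copy of $\mathfrak p^+=T_z^{1,0}\bbB^n$ that is annihilated by $\mathfrak p^-$. This defines a $G(\bbR)$-equivariant holomorphic $1$-form $\iota$ on $\bbB^n$ with values in $\calS_\infty$. For $\varphi\in\calS_f$, the formula
\[
\eta_\varphi(X)=\Theta(\iota(X)\otimes\varphi)
\]
then defines a holomorphic $1$-form, which is $\Gam_K$-invariant if $K$ fixes $\varphi$.

Take $z$ in the complex geodesic joining $e$ and $e'$, and let $X\ne0$ be normal to that geodesic. The Fock model at $z$ is the tensor product of those for $\bbC e+\bbC e'$ and $V^0$. So $\iota(X)=w\otimes f$ in the mixed model, where $w$ is a Gaussian on $\bbC$ and $0\neq f\in\calS_\infty^0$. Hence the function $g\mapsto(g^*\eta_\varphi)(X)$ on $N_\xi(\bbR)$ is the restriction of the function
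\begin{equation}\label{eq:FJ}
(v,t)\mapsto\sum_{x\in F}\bfe(tx\conj x)\,w(x)\,\Theta^0\big(\tau^0(xv)(f\otimes\varphi(x))\big)
\end{equation}
on $N_\xi(\bbQ)\backslash N_\xi(\bbA)$. By strong approximation for $N_\xi$, these two functions determine one another and have the same mean.

\subsection{Classes that survive at a cusp}

\begin{lem}\label{lem:Local}
There is an open subgroup $K_p^+\subset K_p$ of index at most two with the following property. For every isotropic line $\xi$, there is a $K_p^+$-fixed $\varphi_p\in\calS_p$ with $\varphi_p(0)\ne0$ in the mixed model at $\xi$.
\end{lem}

\begin{proof}
Let $S\subset\calS_p$ be the subspace fixed by $\tau(L)$. The symplectic dual of $L$ is $L^\vee$. For $y\in L^\vee$, the action of $\tau(y)$ on $S$ depends only on the class of $y$ in $D$. These operators act irreducibly, and $\dim S=|D|^{1/2}$ is odd. By Schur's lemma, the elements of $K_p$ that are trivial on $D$ act on $S$ by scalars. Since $K_p$ acts on $D$ through the cyclic group $\U(D_1)$, it acts on $S$ through an abelian group. Write $S=\bigoplus S_\chi$ for the decomposition by characters of $K_p$.

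Choose $c\in\calO_p$ with $c\conj c=-1$. By the Stone--von Neumann theorem there is an antilinear bijection $C$ of $\calS_p$ with $C\tau(x)=\tau(cx)C$. The representations $C\omega C^{-1}$ and $\omega$ differ by a character of the perfect group $G(\bbQ_p)$, so they are equal. Thus $C$ maps $S_\chi$ onto $S_{\conj\chi}$. As $\dim S$ is odd, there is a character $\epsilon=\conj\epsilon$ with $S_\epsilon\ne0$. Set $K_p^+=\ker\epsilon$.

Suppose that $\varphi(0)=0$ for all $\varphi\in S_\epsilon$. Each such $\varphi$ vanishes near $0$, so $\int_U\tau(y)\varphi\,dy=0$ for all sufficiently large compact open subgroups $U\subset\xi_p$. Averaging over $\tau(L)$ kills the terms with $y\notin L^\vee$ and fixes the others. It follows that $\Pi S_\epsilon=0$, where $\Pi\in\mathrm{End}(S)$ is the average of $\tau(y)$ over the image $I$ of $\xi_p\cap L^\vee$ in $D$.

This is impossible if $I=0$. Otherwise $I$ is an isotropic line, so $D_2\neq0$ and $D=I\oplus D_2$. The operators $\tau(D_2)$ commute with $K_p$ and so preserve $S_\epsilon$. Also $\Pi\tau(y)=\Pi$ for $y\in I$. Hence $\Pi$ kills $\tau(D)S_\epsilon$, which spans $S$. But $\tau(y)$ has trace zero on $S$ for $0\ne y\in D$, so $\Pi$ has trace $\dim S/|I|\ne0$, a contradiction.
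\end{proof}

\begin{prop}\label{prop:Survive}
For every isotropic line $\xi\subset V$ there are a compact open subgroup $K^p$ and a homomorphism $\phi:\Gam_{K_p^+K^p}\to\bbC$ with $\phi_\xi\neq0$.
\end{prop}

\begin{proof}
Take $\varphi_p$ from Lemma~\ref{lem:Local} and put $f_p=\varphi_p(0)$. By weak approximation there is $y_0\in\bbQ^{n-1}$ with $f(y_0)f_p(y_0)\ne0$. For $m$ prime to $p$, choose $\varphi^p$ so that $\varphi^p(0)$ is the characteristic function of $y_0+m(\widehat\bbZ^p)^{n-1}$. For $\varphi=\varphi_p\otimes\varphi^p$, the mean of \eqref{eq:FJ} is
\[
w(0)\sum_{y\in y_0+m\bbZ[1/p]^{n-1}}f(y)f_p(y).
\]
Since $f_p$ has compact support and $f$ is rapidly decreasing, the sum tends to $f(y_0)f_p(y_0)$ as $m\to\infty$. Fix $m$ for which it is nonzero, and let $K^p$ be a small subgroup fixing $\varphi^p$. By Lemma~\ref{lem:Constant}, the periods of $\eta_\varphi$ give the required $\phi$.
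\end{proof}

\subsection{Counting theta series}

\begin{prop}\label{prop:Count}
There are a prime $r$, an $\calO$-lattice $\calL\subset V$, a compact open subgroup $K^r$, and $c>0$ with the following property. Let $Q=r^{2k}$ with $k\ge1$, and let $K_r(Q)$ be the principal congruence subgroup of level $Q$ in $\SU(\calL_r)$. Then every neat lattice in $\Gam_{K_r(Q)K^r}$ has $b_1\ge c\,Q^{n+1}$.
\end{prop}

\begin{proof}
Choose $\calL=\calO e\oplus\calL^0\oplus\calO e'$. For all but finitely many primes $q$, the prime $q$ is odd and unramified, $\calL_q$ is self-dual, and $\SU(\calL_q)$ acts trivially on the line in $\calS_q$ fixed by $\tau(\calL_q)$. Let $r$ be one such prime, and let $m$ be the product of $r$ with the exceptional primes. For $q\ne r$ put $\varphi_q=1_{\calO_q}\otimes\varphi_q^0$, where $\varphi_q^0\neq0$ is the standard vector fixed by $\tau^0(\calL_q^0)$ if $q\nmid m$ and is arbitrary otherwise. Let $K^r$ fix $\bigotimes_{q\ne r}\varphi_q$.

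The subspace of $\calS_r$ fixed by $\tau(r^k\calL_r)$ is spanned by the translates of the standard vector under $\tau(r^{-k}\calL_r)$. It is therefore fixed by $K_r(Q)$. In the mixed model, it consists of the functions on $r^{-k}\calO_r/r^k\calO_r$ with values in a space of dimension $Q^{n-1}$. Set
\[
Y=\{r^{-k}y\ :\ y\in1+m\calO,\ |y|<Q/2\}.
\]
Then $|Y|\asymp Q^2$, and the elements of $Y$ are distinct modulo $r^k\calO$. The $\varphi_r$ in our subspace that are supported on $Y+r^k\calO_r$ thus form a space of dimension $\asymp Q^{n+1}$. It suffices to prove that $\varphi_r\mapsto\eta_\varphi$ is injective on this space, where $\varphi=\bigotimes\varphi_q$.

Suppose $\eta_\varphi=0$. An element $x\in F$ with $\varphi(x)\ne0$ and $|x|<r^k/2$ lies in $Y$. Taking Fourier coefficients in $t$ in \eqref{eq:FJ}, we find for each $\mu$ that
\begin{equation}\label{eq:Coefficient}
\sum_{x\in Y,\ x\conj x=\mu}w(x)\,\Theta^0\big(\tau^0(xv)(f\otimes\varphi(x))\big)=0\qquad\text{for all }v\in V^0(\bbA).
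\end{equation}
Let $q\nmid m$ split as $\mathfrak q\conj{\mathfrak q}$. After multiplication by $\bfe(t\mu)$, the terms of \eqref{eq:Coefficient} generate under right translation a smooth representation of $N_\xi(\bbQ_q)$ with a fixed nontrivial central character. This is a multiple of one irreducible representation, which can be realized on the Schwartz space of $V_{\mathfrak q}^0$. The term indexed by $x$ is fixed by the elements $(v,0)$ with $v\in x^{-1}\calL_q^0$. In the irreducible representation, the vectors with this property are the multiples of the characteristic function of $x^{-1}\calL_{\mathfrak q}^0$. For different values of $\mathrm{ord}_{\mathfrak q}(x)$ these functions are linearly independent.

Distinct elements of $Y$ generate distinct fractional ideals. If they have the same norm, their valuations must differ at some such $\mathfrak q$. Taking the tensor product over the finitely many primes involved, we see that each term of \eqref{eq:Coefficient} vanishes separately. A vector all of whose Heisenberg translates are killed by $\Theta^0$ is zero. So $\varphi(x)=0$ for all $x\in Y$, and $\varphi_r=0$.
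\end{proof}

\section{The proof of Theorem~\ref{thm:Zero}}\label{sec:Zero}

Fix $e,e'$ as above, and write $\infty=Fe$ and $\infty'=Fe'$.

\begin{prop}\label{prop:Pair}
There are a neat lattice $\Gam\subset G(\bbQ)$ with $b_1(\Gam)=0$, a subgroup $\Gam^+$ of index two, and homomorphisms $\phi,\psi:\Gam^+\to\bbZ$ such that
\[
\phi_\xi\neq0\ \text{ for all }\xi,\qquad\psi_\infty=0,\qquad\psi_{\infty'}\ne0.
\]
\end{prop}

\begin{proof}
Choose $K_0^p$ with $\Gam_{K_pK_0^p}$ neat. Apply Proposition~\ref{prop:Survive} to representatives of the finitely many cusps of $\Gam_{K_p^+K_0^p}$. Let $K_1^p$ be an open normal subgroup of $K_0^p$ contained in all the resulting groups $K^p$, and set $\Gam_1=\Gam_{K_p^+K_1^p}$. By normality, the map $\phi\mapsto\phi_\xi$ on $H^1(\Gam_1,\bbQ)$ is nonzero for every $\xi$. Its kernel depends only on the $\Gam_1$-orbit of $\xi$. Avoiding these finitely many proper subspaces, we find $\phi:\Gam_1\to\bbZ$ with all $\phi_\xi\neq0$.

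For $t=1+p^i$, let $g\in G(\bbQ)$ multiply $e$ by $t$, multiply $e'$ by $t^{-1}$, and fix $V^0$. Take $i$ so large that $g\in K_p^+$. Set
\[
K^p=K_1^p\cap g^{-1}K_1^pg,\qquad\Gam=\Gam_{K_pK^p},\qquad\Gam^+=\Gam_{K_p^+K^p}=\Gam_1\cap g^{-1}\Gam_1g.
\]
Proposition~\ref{prop:Vanish} gives $b_1(\Gam)=0<b_1(\Gam^+)$, so the index is exactly two. Define
\[
\psi(\gamma)=\phi(g\gamma g^{-1})-t\phi(\gamma).
\]
Conjugation by $g$ is multiplication by $t$ on $N_\infty/Z_\infty$ and by $t^{-1}$ on $N_{\infty'}/Z_{\infty'}$. Thus $\psi_\infty=0$ and $\psi_{\infty'}=(t^{-1}-t)\phi_{\infty'}\ne0$.
\end{proof}

For $\Lam\subset\Gam^+$ and positive integers $m,m'$, write
\[
\Lam(m,m')=\{\gamma\in\Lam\ :\ m\mid\phi(\gamma),\ m'\mid\psi(\gamma)\}.
\]
The next proposition shows that $m$ increases only the volume, that $m'$ increases the volume and the number of cusps together, and that neither changes $b_1$. Its uniformity in $\Lam'$ will be needed in \S\ref{sec:Joint}.

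\begin{prop}\label{prop:Covers}
Let $\Lam\subset\Gam^+$ have finite index and let $r$ be a prime. There is an integer $B\ge1$ such that, for all $m,m'$ prime to $B$ and every normal subgroup $\Lam'\subseteq\Lam$ whose index is a power of $r$:
\begin{enumerate}
\item $\Lam'(m,m')$ has index $mm'$ in $\Lam'$;
\item it has at most $m'$ cusps above each cusp $\xi$ of $\Lam'$, exactly $m'$ if $\psi_\xi=0$, and exactly one if $\psi_\xi\ne0$ and $\gcd(m,m')=1$;
\item $b_1(\Lam'(m,m'))=b_1(\Lam')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho=(\phi,\psi):\Lam\to\bbZ^2$ and $\Delta=\ker\rho$. Every nontrivial real linear combination of $\phi$ and $\psi$ is nonzero at $\infty$ or at $\infty'$. In particular $\rho(\Lam)$ has finite index in $\bbZ^2$. Let $B$ be divisible by this index, by $r$, and by the indices in $\bbZ$ of the finitely many nonzero groups $\phi(P_\xi)$ and $\psi(P_\xi)$. Passing to $\Lam'$ multiplies all these indices by powers of $r$. So $\Lam'$ surjects onto $\bbZ/m\times\bbZ/m'$. Each of its cusp groups surjects onto the first factor, and onto the second unless $\psi_\xi=0$. This proves (1) and (2).

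We claim that $H^1(\Delta,\bbF_r)$ is finite. Let $\Lam_1$ be the kernel of reduction modulo $r^i$ on a $\Lam$-invariant lattice in $V$. A generator of $\Lam\cap Z_\xi$ is unipotent, so its order in $\Lam/\Lam_1$ is a power of $r$. For large $i$, this order exceeds one for all $\xi$. Let $R$ be the subgroup generated by all the $\Lam_1\cap Z_\xi$. It is normal in $\Lam$ and is generated by $r$th powers of elements of $\Delta$. Hence every homomorphism $\Delta\to\bbF_r$ factors through $\Delta/R$. Now $\Lam_1/R$ is the fundamental group of the toroidal compactification of $\bbB^n/\Lam_1$, and a class that is nonzero at some cusp is not pulled back by a fibration. By Theorem~\ref{thm:Delzant}(1), $(\Delta\cap\Lam_1)/R$ is finitely generated. It has finite index in $\Delta/R$, and the claim follows.

The abelian group $\rho(\Lam)$ therefore acts on $H^1(\Delta,\bbF_r)$ through a finite group. Enlarge $B$ so that the order of this group divides it. Let $\chi$ be a nontrivial complex character of $\bbZ/m\times\bbZ/m'$, regarded as a character of $\Lam$. Put $k=\conj\bbF_r$, and let $k_\chi$ be the reduction of $\chi$ at a prime above $r$. This reduction has the same order as $\chi$, which is greater than one and prime to $B$. So both outer terms vanish in the exact sequence
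\[
H^1(\rho(\Lam),k_\chi)\to H^1(\Lam,k_\chi)\to\big(H^1(\Delta,\bbF_r)\otimes k_\chi\big)^{\rho(\Lam)},
\]
and $H^1(\Lam,k_\chi)=0$. Since $\Lam/\Lam'$ is an $r$-group, all composition factors of $k[\Lam/\Lam']$ are trivial. Shapiro's lemma then gives
\[
H^1(\Lam',k_\chi)=H^1(\Lam,k[\Lam/\Lam']\otimes k_\chi)=0.
\]

A finite presentation of $\Lam'$ describes the cocycles as the kernel of a matrix over $\bbZ[\chi]$, whose rank cannot increase under reduction. The coboundaries form a line in both characteristics. Hence $H^1(\Lam',\bbC_\chi)=0$. Finally, $H^1(\Lam'(m,m'),\bbC)$ is the direct sum of the $H^1(\Lam',\bbC_\chi)$ over all characters $\chi$ of $\bbZ/m\times\bbZ/m'$, which proves (3).
\end{proof}

\subsubsection*{The towers $\{A_j\}$ and $\{B_j\}$, and those in between}

\begin{proof}[Proof of Theorem~\ref{thm:Zero}]
Set $M_0=\bbB^n/\Gam$, and take $B$ from Proposition~\ref{prop:Covers} with $\Lam=\Lam'=\Gam^+$ and any $r$. Since $b_1(\Gam)=0$, every $\sigma\in\Gam\smallsetminus\Gam^+$ acts on $H^1(\Gam^+,\bbQ)$ as $-1$. Fix one such $\sigma$. It normalizes $\Gam^+(m,m')$. It commutes with $\sigma^2$, so $\phi(\sigma^2)=\psi(\sigma^2)=0$. Thus
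\[
\Gam_{m,m'}=\Gam^+(m,m')\cup\sigma\Gam^+(m,m')
\]
is a group.

Suppose $m,m'$ are prime to $B$. Then $\Gam_{m,m'}$ has index $mm'$ in $\Gam$. By Proposition~\ref{prop:Covers}(3), restriction from $\Gam^+$ to $\Gam^+(m,m')$ is an isomorphism on rational $H^1$. So $\sigma$ acts as $-1$ on $H^1(\Gam^+(m,m'),\bbQ)$, and
\[
b_1(\Gam_{m,m'})=0.
\]
An element of $\Gam\cap N_\xi$ acts trivially on $N_\xi/Z_\xi$, so it cannot send $\phi$ to $-\phi$. Hence all cusp groups of $\Gam$ lie in $\Gam^+$, and $\Gam_{m,m'}$ has exactly half as many cusps as $\Gam^+(m,m')$. By Proposition~\ref{prop:Covers}(2),
\[
m'/2\le\calE(\Gam_{m,m'})\le m'\calE(M_0),\qquad\calE(\Gam_{m,1})=\calE(M_0).
\]

Fix a prime $\ell\nmid B$, scale $\kappa$ so that $\kappa(1)=1$, and set $t_j=\lfloor\log_\ell\kappa(\ell^j)\rfloor$. Admissibility gives $t_{j+1}-t_j\in\{0,1\}$. The groups $\Gam_{\ell^{j-t_j},\ell^{t_j}}$ are therefore nested, of index $\ell^j$ in $\Gam$. Their quotients $M_j$ have $b_1=0$ and
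\[
\calE(M_j)\asymp\ell^{t_j}\asymp\kappa(\ell^j)\asymp\kappa(\vol(M_j)).
\]
The choices $\kappa(x)=x$ and $\kappa(x)=1$ give $\{A_j\}$ and $\{B_j\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Progression}]
The condition $\psi_\xi=0$ is $\Gam$-invariant. Let $c\ge1$ be the number of cusps of $M_0$ that satisfy it. For $m'=1+iB$ with $i\ge0$, and any $m$ prime to $Bm'$, Proposition~\ref{prop:Covers}(2) gives $\calE(\Gam_{m,m'})=\calE(M_0)+icB$.
\end{proof}

\section{The proof of Theorem~\ref{thm:Joint}}\label{sec:Joint}

Passing to a finite covering, we may assume that $M=\bbB^n/\Lam$ with $\Lam\subset\Gam^+$, and we are free to shrink $\Lam$ further. The following lemma reduces each part of the theorem to a single tower.

\begin{lem}\label{lem:Triangle}
Let $a_0>0$, and let $\Lam_1\supset\Lam_2\supset\cdots$ be normal subgroups of $\Lam$ whose indices $d_j\to\infty$ are powers of a prime $r$. Suppose that $b_1(\Lam_j)\ge c\,d_j^{a_0}$ for some $c>0$. Suppose also that $\calE(\Lam_j)$ and the number of cusps of $\Lam_j$ above the cusp $\infty$ of $\Lam$ are both $\asymp d_j^{b_0}$. Then every $(a,b)$ in the closed triangle with vertices $(0,0)$, $(0,1)$, $(a_0,b_0)$ is the pair of exponents of a tower over $M$.
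\end{lem}

\begin{proof}
Take $B$ from Proposition~\ref{prop:Covers} and a prime $\ell\nmid B$. If $a=0$, use the groups $\Lam(\ell^{j-\lfloor bj\rfloor},\ell^{\lfloor bj\rfloor})$. Otherwise put $\theta=a/a_0$. Since $(a,b)$ lies in the triangle, $b\ge\theta b_0$ and $1-b\ge\theta(1-b_0)$. The number $v_j=b_1(\Lam_j)^{1/a}$ is at least a constant times $d_j^{1/\theta}$. The two ratios below are thus bounded away from zero, and we can choose integers $m_j,m_j'$ that are powers of $\ell$ with
\[
m_j\asymp v_j^{1-b}/d_j^{1-b_0},\qquad m_j'\asymp v_j^b/d_j^{b_0}.
\]
By Proposition~\ref{prop:Covers}, the group $\Lam_j(m_j,m_j')$ has index $d_jm_jm_j'\asymp v_j$ in $\Lam$, first betti number $v_j^a$, and $\asymp m_j'd_j^{b_0}\asymp v_j^b$ cusps. Along a subsequence, $d_j$ is increasing and $m_j,m_j'$ are nondecreasing, so these groups define a tower.
\end{proof}

\subsubsection*{The towers $\{C_j\}$}

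We argue as in \cite[\S5]{St}. If $\Lam$ is large, we may assume that it maps onto a nonabelian free group. The image of the nilpotent group $P_\infty$ is cyclic, so it is killed by some surjection of the free group onto $\bbZ$. Let $\Lam_j$ be the preimage in $\Lam$ of $2^j\bbZ$ and put $C_j=\bbB^n/\Lam_j$. By Schreier's formula, $b_1(C_j)>2^j$. There are $2^j$ cusps of $C_j$ above $\infty$, and at most $2^j\calE(M)$ in all. Lemma~\ref{lem:Triangle} with $(a_0,b_0)=(1,1)$ proves Theorem~\ref{thm:Joint}(1).

All the coverings of $\bbB^n/\Lam$ just constructed are abelian. For abelian coverings, neither hypothesis of Theorem~\ref{thm:Joint}(1) can be dropped.

\begin{prop}\label{prop:Abelian}
Let $\Lam\subset G(\bbQ)$ be a neat arithmetic lattice, and let $\Lam'$ range over its finite index subgroups containing $[\Lam,\Lam]$. Then $b_1(\Lam')/\calE(\Lam')$ is bounded. If $\Lam$ is not large, then $b_1(\Lam')$ is bounded.
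\end{prop}

\begin{proof}
Let $\Lam_0$ be the preimage of a torsion-free finite index subgroup of $\Lam/[\Lam,\Lam]$, and let $X$ be the toroidal compactification of $\bbB^n/\Lam_0$. Intersecting $\Lam'$ with $\Lam_0$ does not decrease $b_1$ and changes $\calE$ by a bounded factor, so we may assume $\Lam'\subset\Lam_0$. Each $\Lam_0\cap Z_\xi$ lies in $[\Lam,\Lam]$. So $\Lam'$ defines an unramified covering of $X$ with group $A=\Lam_0/\Lam'$, and
\[
b_1(\Lam')=\sum_{\chi\in\widehat A}\dim H^1(X,\bbC_\chi).
\]
Each term is at most the number of generators of $\Lam_0$. Let $P$ be a cusp group of $\Lam_0$. By Theorem~\ref{thm:Delzant}(2) and the remark following it, the characters that contribute have only finitely many possible restrictions to $P$, independently of $\Lam'$. The number of characters of $A$ with a given restriction is at most the index of the image of $P$ in $A$, which is at most $\calE(\Lam')$. If $\Lam$ is not large, then $X$ has no fibration and only finitely many characters contribute.
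\end{proof}

\subsubsection*{The towers $\{D_j\}$}

Take $r$ and $K^r$ from Proposition~\ref{prop:Count}, and shrink $\Lam$ so that it lies in $\Gam_{K_r(r^2)K^r}$. Put $Q_j=r^{2j}$, $\Lam_j=\Lam\cap K_r(Q_j)$ and $D_j=\bbB^n/\Lam_j$. The group $\Lam_j$ is normal in $\Lam$, and its index is a power of $r$. By strong approximation, the closures of $\Lam$ in $G(\bbQ_r)$ and of $P_\xi$ in $N_\xi(\bbQ_r)$ are open. Therefore
\[
[\Lam:\Lam_j]\asymp Q_j^{n^2+2n},\qquad[P_\xi:P_\xi\cap\Lam_j]\asymp Q_j^{2n-1}.
\]
So $D_j$ has $\asymp Q_j^{n^2+1}$ cusps above each cusp of $M$. Proposition~\ref{prop:Count} gives $b_1(D_j)\ge c\,Q_j^{n+1}$. Lemma~\ref{lem:Triangle} now proves Theorem~\ref{thm:Joint}(2).

\section{Closing questions and remarks}\label{sec:Qns}

Every tower in this paper satisfies $b_1\le C\calE$ for some constant $C$. By Proposition~\ref{prop:Abelian}, a tower violating this cannot consist of abelian coverings of a fixed arithmetic manifold.

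\begin{qtn}
For $n\ge2$, is there a tower of noncompact quotients of $\bbB^n$ in which $b_1/\calE$ is unbounded?
\end{qtn}

Of Stover's four types of tower, $\{C_j\}$ is the only one that we have not produced in all dimensions. By Theorem~\ref{thm:Joint}(1), a positive answer to the next question would supply it.

\begin{qtn}
Does $\PU(n,1)$ contain a large nonuniform arithmetic lattice for every $n\ge4$?
\end{qtn}

Our proof gives no explicit bound on the first term or the difference of the progression in Corollary~\ref{cor:Progression}.

\begin{qtn}
Fix $n\ge2$. Is every sufficiently large integer the number of cusps of a smooth quotient of $\bbB^n$ with $b_1=0$?
\end{qtn}

\begin{thebibliography}{99}\small

\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{BNS} R. Bieri, W. Neumann and R. Strebel, A geometric invariant of discrete groups, \emph{Invent. Math.} 90 (1987).

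\bibitem{Bor} A. Borel, Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup, \emph{Invent. Math.} 35 (1976).

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{CM} M. Cossutta and S. Marshall, Theta lifting and cohomology growth in $p$-adic towers, arXiv:1106.2765.

\bibitem{Del1} T. Delzant, L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes, \emph{Math. Ann.} 348 (2010).

\bibitem{Del2} T. Delzant, Trees, valuations and the Green--Lazarsfeld set, \emph{Geom. Funct. Anal.} 18 (2008).

\bibitem{DerF} M. Deraux, Forgetful maps between Deligne--Mostow ball quotients, \emph{Geom. Dedicata} 150 (2011).

\bibitem{DerS} M. Deraux, On subgroups of finite index in complex hyperbolic lattice triangle groups, arXiv:2207.07373.

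\bibitem{DS} M. Deraux and M. Stover, One-cusped complex hyperbolic $2$-manifolds, arXiv:2409.08028.

\bibitem{DCS1} L. F. Di Cerbo and M. Stover, Bielliptic ball quotient compactifications and lattices in $\PU(2,1)$ with finitely generated commutator subgroup, arXiv:1512.03049.

\bibitem{DCS2} L. F. Di Cerbo and M. Stover, Punctured spheres in complex hyperbolic surfaces and bielliptic ball quotient compactifications, arXiv:1801.01575.

\bibitem{DR} M. Dimitrov and D. Ramakrishnan, Arithmetic quotients of the complex ball and a conjecture of Lang, arXiv:1401.1628.

\bibitem{EFMP} S. Evra, B. Feigon, K. Maurischat and O. Parzanchevski, Ramanujan bigraphs, arXiv:2312.06507.

\bibitem{Hill} R. M. Hill, Residual finiteness and cuspidal cohomology of Picard modular surfaces, arXiv:2609.07639.

\bibitem{Kaz} D. Kazhdan, Some applications of the Weil representation, \emph{J. Analyse Math.} 32 (1977).

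\bibitem{Kud} S. Kudla, Splitting metaplectic covers of dual reductive pairs, \emph{Israel J. Math.} 87 (1994).

\bibitem{Mar} S. Marshall, Endoscopy and cohomology growth on $\U(3)$, arXiv:1301.7244.

\bibitem{MS} S. Marshall and S. W. Shin, Endoscopy and cohomology of $\U(n,1)$, arXiv:1804.05047.

\bibitem{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{MR} V. K. Murty and D. Ramakrishnan, The Albanese of unitary Shimura varieties, in \emph{The zeta functions of Picard modular surfaces}, Univ. Montr\'eal, 1992.

\bibitem{Rog} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, Princeton Univ. Press, 1990.

\bibitem{Shi} G. Shimura, Automorphic forms and the periods of abelian varieties, \emph{J. Math. Soc. Japan} 31 (1979).

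\bibitem{St} M. Stover, Cusp and $b_1$ growth for ball quotients and maps onto $\bbZ$ with finitely generated kernel, arXiv:1506.06126.

\bibitem{Tits} J. Tits, Reductive groups over local fields, \emph{Proc. Sympos. Pure Math.} 33, Part 1 (1979).

\bibitem{Weil} A. Weil, Sur certains groupes d'op\'erateurs unitaires, \emph{Acta Math.} 111 (1964).

\end{thebibliography}

\end{document}
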